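\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\intr}{\int_{\mathbb{R}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\numberwithin{equation}{section}

\begin{document}

\title[Stability of Rosenzweig-MacArthur fronts]{An elementary proof of the stability of fronts in the diffusive Rosenzweig-MacArthur model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the fronts that describe the invasion of the predator in a diffusive Rosenzweig-MacArthur model with fast prey kinetics. Ghazaryan, Lafortune, Latushkin and Manukian showed that these fronts are spectrally and asymptotically stable in exponentially weighted spaces when the prey diffuses slowly. Their proof uses exponential dichotomies, the Evans function, and two successive singular reductions of the augmented unstable bundle. We give a short proof of their theorem by an energy estimate. The two coupling terms in the linearization have opposite signs, so an explicit multiplier cancels them, and the maximum principle shows that this multiplier varies slowly compared with the relaxation rate of the prey. The proof uses nothing from the construction of the fronts. It applies to every positive front of supercritical speed that connects the coexistence state to the predator-free state, and to every ratio of the diffusion rates in $(0,1]$.
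\end{abstract}

\maketitle

\section{The diffusive Rosenzweig-MacArthur model}\label{s:intro}

The predator-prey model of Rosenzweig and MacArthur \cite{RM} combines logistic growth of the prey with a predation rate that saturates when the prey is abundant. We work with the nondimensional diffusive version from \cite{CGM,GLLM},
\begin{equation}\label{pde}
u_t=\epsilon u_{zz}+\frac1\delta f(u,w),\qquad w_t=w_{zz}+g(u,w),
\end{equation}
where
\[
f(u,w)=u(1-u)-\frac{uw}{1+u},\qquad g(u,w)=h(u)w,\qquad h(u)=\frac{u-\alpha}{\eta+u}.
\]
The unknown $u$ is the density of the prey and $w$ is that of the predator. The parameter $\epsilon>0$ is the ratio of their diffusion rates, and $\delta>0$ is the time scale of the prey kinetics. The predator grows when the prey density exceeds $\alpha\in(0,1)$, and $\eta>0$ controls the saturation of this growth.

Traveling waves in systems of this kind were constructed by shooting arguments in \cite{Dunbar,HLR}. For $\epsilon\ll\delta\ll1$, Cai, Ghazaryan and Manukian \cite{CGM} obtained fronts of \eqref{pde} as singular perturbations of Fisher-KPP fronts. Ghazaryan, Lafortune, Latushkin and Manukian \cite{GLLM} proved that these fronts are stable. They compute the essential spectrum and use exponential dichotomies to confine the unstable eigenvalues to a set independent of $\epsilon$ and $\delta$. They then follow the augmented unstable bundle of \cite{AGJ} through the limits $\epsilon\to0$ and $\delta\to0$, and conclude by Sattinger's theorem on Fisher-KPP fronts \cite{Sattinger}. A singular perturbation analysis of the Evans function was also used recently for a competition system in \cite{CY}.

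A different approach goes back to Volterra's Lyapunov function, in which the species are weighted so that the predation terms cancel; see \cite{Goh}. Guo and Shimojo \cite{GS1,GS2} combined this cancellation with an exponential weight to prove convergence to predator-prey fronts. Their work is the closest to ours in method. They derive a pointwise inequality for a relative entropy with constant coefficients, and this requires equal diffusion rates.

In this paper we prove the stability theorem of \cite{GLLM} by using Volterra's cancellation in an integral estimate, with a coefficient that varies along the front. In Section~\ref{s:fronts} we recall the existence result and bound the fronts by the maximum principle. In Section~\ref{s:lin} we introduce the linearization and the multiplier. The stability theorem is stated in Section~\ref{s:result}. Section~\ref{s:energy} contains the energy estimate, and in Section~\ref{s:spectrum} we deduce the theorem from it. The only outside facts used in the proof are textbook properties of sectorial operators, which are recalled in Section~\ref{s:spectrum}.

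\section{The fronts and their bounds}\label{s:fronts}

Throughout the paper we fix
\begin{equation}\label{param}
0<\alpha<1,\qquad \eta>0,\qquad c>2\sqrt r,\quad\text{where}\quad r=h(1)=\frac{1-\alpha}{1+\eta}.
\end{equation}
The letter $C$ denotes positive constants that depend only on $\alpha$, $\eta$ and $c$. A prime on a function of the moving coordinate $\zeta=z-ct$ denotes its derivative. Waves of speed $c$ solve
\begin{equation}\label{tw}
\delta(\epsilon u''+cu')+f(u,w)=0,\qquad w''+cw'+h(u)w=0.
\end{equation}
By a \emph{positive front} we mean a heteroclinic solution $\phi=(u,w)$ of \eqref{tw} such that $u,w>0$ and
\[
\phi(-\infty)=(\alpha,1-\alpha^2),\qquad \phi(+\infty)=(1,0),\qquad \phi'(\pm\infty)=0.
\]
By \eqref{tw}, all derivatives of such a solution are bounded. The fronts considered in \cite{GLLM} are provided by the following result, which plays no role in our proofs.

\begin{Theorem}[{\cite[Theorem 1]{CGM}}]\label{T:exist}
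Assume \eqref{param}. If $\delta>0$ is small enough in terms of $\alpha,\eta,c$, and $\epsilon>0$ is small enough in terms of $\alpha,\eta,c,\delta$, then a positive front exists.
\end{Theorem}

Everything that we need to know about a front follows directly from \eqref{tw}.

\begin{Lemma}\label{L:front}
There is $\delta_1=\delta_1(\alpha,\eta,c)>0$ such that, for $0<\delta<\delta_1$ and $0<\epsilon\le1$, every positive front satisfies
\[
\frac\alpha2\le u\le1,\qquad w\le1,\qquad |u^2+w-1|\le C\delta,\qquad |u'|+\Big|\frac{w'}{w}\Big|\le C.
\]
\end{Lemma}

\begin{proof}
We repeatedly use that a continuous function on $\R$ attains its supremum if the supremum exceeds its limits at $\pm\infty$.

\emph{Step 1: $u\le1$ and $|w'/w|\le C$.} At a maximum of $u$ with $u>1$ we would have $u'=0$, $u''\le0$ and $f<0$, contrary to \eqref{tw}. Thus $u\le1$, and $-\alpha/\eta\le h(u)\le r$ because $h$ is increasing. The function $y=w'/w$ satisfies
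\[
y'=-y^2-cy-h(u),\qquad y(-\infty)=0.
\]
The right hand side is positive at $y=-c/2$, since $c^2>4r$, and negative at $y=\sqrt{\alpha/\eta}$. Hence $y$ stays between these two values, and
\begin{equation}\label{y}
|y|+|y'|\le C.
\end{equation}

\emph{Step 2: $w\le1$ and $u\ge\alpha/2$.} Put $G=u^2+w-1$ and $q=u'/u$. Then $f=-uG/(1+u)$, and the first equation in \eqref{tw} reads
\begin{equation}\label{G}
G=\delta(1+u)(\epsilon q'+\epsilon q^2+cq).
\end{equation}
Let $\theta=2\alpha^2/(1-\alpha^2)$. With this choice the maximum of $s^\theta(1-s^2)$ over $[0,1]$ is attained at $s=\alpha$; call it $m$. The function $u^\theta w$ tends to $m$ at $-\infty$ and to $0$ at $+\infty$. If it attains its supremum, then at that point $\theta q+y=0$ and $\theta q'+y'\le0$. There $G\le C\delta$ by \eqref{y} and \eqref{G}, and so $u^\theta w=u^\theta(1-u^2+G)\le m+C\delta$. In either case,
\[
u^\theta w\le \alpha^\theta(1-\alpha^2)+C\delta\quad\text{on }\R.
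\]
At a maximum of $w$, the second equation in \eqref{tw} gives $h(u)\ge0$, that is, $u\ge\alpha$. It follows that $\sup w\le1-\alpha^2+C\delta$, which is at most $1-\alpha^2/4$ if $\delta_1$ is small. At a minimum of $u$ we have $G\ge0$ by \eqref{G}, and so $u^2\ge1-w\ge\alpha^2/4$. Therefore $u\ge\alpha/2$ on $\R$.

\emph{Step 3: $|G|\le C\delta$ and $|u'|\le C$.} By \eqref{y} and Step 2, $|w'|+|w''|\le C$. The function $G$ vanishes at $\pm\infty$, and by \eqref{tw}
\[
\epsilon G''+cG'=\frac{2u^2}{\delta(1+u)}\,G+2\epsilon (u')^2+\epsilon w''+cw'.
\]
At a maximum of $|G|$ we have $GG''\le0$ and $G'=0$, and the latter gives $|u'|=|w'|/(2u)\le C$. Multiplying the equation by $G$, we find $\alpha^2G^2/(4\delta)\le C|G|$ at that point. Hence $|G|\le C\delta$ on $\R$. Finally, at a maximum of $|u'|$ we have $u''=0$, so $c\delta|u'|=|f|\le|G|\le C\delta$.
\end{proof}

\section{The linearized operator}\label{s:lin}

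In the moving frame, the linearization of \eqref{pde} about a positive front acts on $v=(U,W)$ by
\begin{equation}\label{L}
Lv=Dv''+cv'+J(\zeta)v,\qquad D=\begin{pmatrix}\epsilon&0\\0&1\end{pmatrix},\qquad
J=\begin{pmatrix}f_u/\delta&f_w/\delta\\ g_u&g_w\end{pmatrix}.
\end{equation}
The entries of $J$ are evaluated along the front:
\[
f_u=-\frac{2u^2}{1+u}-\frac{u^2+w-1}{(1+u)^2},\qquad f_w=-\frac{u}{1+u},\qquad
g_u=\frac{(\eta+\alpha)w}{(\eta+u)^2},\qquad g_w=h(u).
\]
Since $f_w<0<g_u$, the multiplier
\begin{equation}\label{k}
k=-\frac{g_u}{f_w}=\frac{(\eta+\alpha)(1+u)}{u(\eta+u)^2}\,w
\end{equation}
is positive. Its logarithmic derivative is
\[
\frac{k'}{k}=\frac{w'}{w}+\Big(\frac1{1+u}-\frac1u-\frac2{\eta+u}\Big)u'.
\]
Lemma~\ref{L:front} bounds this expression, and it also gives $f_u\le-\alpha^2/4+C\delta$. After decreasing $\delta_1$ we obtain the following estimates.

\begin{Lemma}\label{L:coef}
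For $0<\delta<\delta_1$ and $0<\epsilon\le1$, along every positive front,
\[
f_u\le-\frac{\alpha^2}8,\qquad |f_w|\le\frac12,\qquad g_w\le r,\qquad 0<k\le C,\qquad |k'|\le Ck.
\]
\end{Lemma}

\section{Statement of the stability result}\label{s:result}

We use the weights introduced by Sattinger \cite{Sattinger}. Let
\begin{equation}\label{sigma}
\frac{c-\sqrt{c^2-4r}}2<\sigma<\frac{c+\sqrt{c^2-4r}}2,\qquad\text{that is,}\qquad \gamma:=c\sigma-\sigma^2-r>0,
\end{equation}
and let $\omega$ be a positive continuous function such that
\begin{equation}\label{omega}
\lim_{\zeta\to-\infty}\omega(\zeta)=1,\qquad \lim_{\zeta\to+\infty}e^{-\sigma\zeta}\omega(\zeta)=1.
\end{equation}
The weighted spaces $L^2_\omega$ and $C^1_\omega$ are defined by the norms
\[
\|v\|_{L^2_\omega}=\|\omega v\|_{L^2},\qquad \|v\|_{C^1_\omega}=\|\omega v\|_\infty+\|\omega v'\|_\infty.
\]
The domain of $L$ in $L^2_\omega$ consists of the functions $v$ with $v,v',v''\in L^2_\omega$.

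\begin{Theorem}\label{T:main}
Assume \eqref{param}. There is $\delta_0=\delta_0(\alpha,\eta,c)>0$ with the following property. Let $0<\delta<\delta_0$ and $0<\epsilon\le1$, let $\phi$ be any positive front, and let $\sigma$ and $\omega$ satisfy \eqref{sigma} and \eqref{omega}. Then there is $\nu>0$ such that:
\begin{enumerate}
\item[(i)] The spectrum of $L$ in $L^2_\omega$ is contained in $\{\Re\lambda\le-\nu\}$.
\item[(ii)] For each $\mu\in(0,\nu)$ there are $d,M>0$ such that, whenever $\|v_0\|_{C^1_\omega}\le d$, the solution of \eqref{pde} with initial value $\phi+v_0$ exists for all $t\ge0$ and equals $\phi(z-ct)+v(z-ct,t)$, where
\[
\|v(\cdot,t)\|_{C^1_\omega}\le Me^{-\mu t}\|v_0\|_{C^1_\omega}.
\]
\end{enumerate}
\end{Theorem}

Applied to the fronts of Theorem~\ref{T:exist}, this gives both assertions of \cite[Theorem 4.1]{GLLM}, for the same speeds and the same weights. The requirement there that $\epsilon$ be small in terms of $\delta$ is replaced by $\epsilon\le1$. The threshold $\delta_0$ does not depend on $\sigma$. The rates $\nu,\nu_1,\nu_2$ and the constants denoted by $M$ below may depend on all the parameters, on the front and on the weight.

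The idea of the proof is as follows. In the weight $e^{\sigma\zeta}$, the predator equation without its coupling term is damped at the rate $\gamma$, because $g_w\le r$. The prey equation without its coupling term is damped at a rate of order $1/\delta$. When we differentiate $\int e^{2\sigma\zeta}(\delta kU^2+W^2)\,d\zeta$ in time, the coupling terms cancel by \eqref{k}. The price is a term containing $k'$, and the strong damping of the prey absorbs it. This energy is weaker than the norm of $L^2_\omega$, since $k\to0$ at $+\infty$ and $e^{\sigma\zeta}\to0$ at $-\infty$. We repair it by adding a small constant to $k$, and by adding a Lyapunov function for the stable state behind the front.

\section{Weighted energy estimates}\label{s:energy}

All the weights in \eqref{omega} give equivalent norms, so from now on $\omega=1+e^{\sigma\zeta}$. We write $\langle\cdot,\cdot\rangle$ for the inner product of the unweighted space $L^2$. In this section $v=(U,W)$ is real, smooth and compactly supported.

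We begin with the main estimate. Set
\[
\kappa=\frac{\alpha^2\gamma}{4},\qquad \rho=(k+\kappa)e^{2\sigma\zeta},\qquad P=\diag\big(\delta\rho,\;e^{2\sigma\zeta}\big).
\]

\begin{Lemma}\label{L:P}
There is $\delta_0=\delta_0(\alpha,\eta,c)\in(0,\delta_1]$ such that, under the assumptions of Theorem~\ref{T:main}, for some $\nu_1>0$ and all $v$,
\[
\langle Lv,Pv\rangle\le-\nu_1\intr e^{2\sigma\zeta}|v|^2\,d\zeta.
\]
\end{Lemma}

\begin{proof}
Since $kf_w+g_u=0$, we have
\begin{equation}\label{identity}
\begin{split}
\langle Lv,Pv\rangle={}&\delta\intr\rho(\epsilon U''+cU')U\,d\zeta+\intr\rho f_uU^2\,d\zeta\\
&+\intr e^{2\sigma\zeta}(W''+cW'+g_wW)W\,d\zeta+\kappa\intr e^{2\sigma\zeta}f_wUW\,d\zeta.
\end{split}
\end{equation}
We estimate the four terms by Lemma~\ref{L:coef}. Because $0<\sigma<c$, we have $|\rho'|\le C\rho$ with $C$ independent of $\sigma$ and $\kappa$. Integrating by parts and completing the square in $U'$, we find that the first term equals
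\[
-\delta\intr\Big(\epsilon\rho (U')^2+\epsilon\rho'UU'+\frac c2\rho'U^2\Big)d\zeta
\le\delta\intr\Big(\frac{\epsilon(\rho')^2}{4\rho}-\frac c2\rho'\Big)U^2\,d\zeta\le C\delta\intr\rho U^2\,d\zeta.
\]
We choose $\delta_0$ so that $C\delta_0\le\alpha^2/32$ here. The second term is at most $-\frac{\alpha^2}8\int\rho U^2\,d\zeta$. With $Z=e^{\sigma\zeta}W$, the third term equals
\[
\intr\Big(Z''+(c-2\sigma)Z'+(\sigma^2-c\sigma+g_w)Z\Big)Z\,d\zeta\le-\gamma\intr e^{2\sigma\zeta}W^2\,d\zeta.
\]
For the fourth term we use
\[
\kappa|f_wUW|\le\frac{\kappa^2}{8\gamma}U^2+\frac\gamma2W^2\le\frac{\alpha^2}{32}(k+\kappa)U^2+\frac\gamma2W^2.
\]
Adding the four bounds gives
\[
\langle Lv,Pv\rangle\le-\frac{\alpha^2}{16}\intr\rho U^2\,d\zeta-\frac\gamma2\intr e^{2\sigma\zeta}W^2\,d\zeta,
\]
and the lemma follows because $\rho\ge\kappa e^{2\sigma\zeta}$.
\end{proof}

Next we estimate the unweighted norm, with an error that Lemma~\ref{L:P} controls. This use of two norms follows \cite{PW,GLS}. The small off-diagonal entry in the matrix below is the usual way to pass damping from one component to another; see \cite{Villani}.

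\begin{Lemma}\label{L:H}
There are a constant symmetric positive definite matrix $H$ and constants $\nu_2,M_2>0$ such that, for all $v$,
\[
\langle Lv,Hv\rangle\le\intr\big(-\nu_2+M_2e^{2\sigma\zeta}\big)|v|^2\,d\zeta.
\]
\end{Lemma}

\begin{proof}
At the state $(\alpha,1-\alpha^2)$ we have $f_u<0$, $f_w<0$, $g_u>0$ and $g_w=0$. We may therefore define $a,b,p>0$, and then $H$, by
\[
J(-\infty)=\begin{pmatrix}-a&-b\\p&0\end{pmatrix},\qquad H=\begin{pmatrix}p&\tau\\ \tau&b\end{pmatrix}.
\]
For small $\tau>0$ the matrix $H$ is positive definite, and so are the quadratic forms
\[
Dv\cdot Hv=\epsilon pU^2+(1+\epsilon)\tau UW+bW^2,\qquad
-J(-\infty)v\cdot Hv=p(a-\tau)U^2+a\tau UW+b\tau W^2.
\]
Fix such a $\tau$. Since $\langle v',Hv\rangle=0$,
\[
\langle Lv,Hv\rangle=-\langle Dv',Hv'\rangle+\langle Jv,Hv\rangle\le\langle Jv,Hv\rangle.
\]
By continuity, $J(\zeta)v\cdot Hv\le-\nu_2|v|^2$ on some half-line $\zeta\le\zeta_*$, for some $\nu_2>0$. On the complementary half-line $J$ is bounded and $e^{2\sigma\zeta}\ge e^{2\sigma\zeta_*}$, so it suffices to take $M_2$ large.
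\end{proof}

Let $Q=H+(1+M_2)\nu_1^{-1}P$. The two lemmas give
\[
\langle Lv,Qv\rangle\le-\intr(\nu_2+e^{2\sigma\zeta})|v|^2\,d\zeta.
\]
The integrand is comparable to $\omega^2|v|^2$. So is $v\cdot Qv$, because $0<k\le C$ and $\kappa>0$. We have proved the following.

\begin{Proposition}\label{P:energy}
The norm $\langle v,Qv\rangle^{1/2}$ is equivalent to $\|v\|_{L^2_\omega}$, and there is $\nu>0$ such that, for all $v$,
\begin{equation}\label{diss}
\langle Lv,Qv\rangle\le-\nu\langle v,Qv\rangle.
\end{equation}
\end{Proposition}

\section{Spectrum and asymptotic stability}\label{s:spectrum}

The substitution $V=\omega v$ identifies $L^2_\omega$ with $L^2$, and $C^1_\omega$ with the space $C^1_b$. Here $C^j_b$ consists of the functions whose derivatives of order at most $j$ are bounded and continuous. The operator $L$ becomes
\[
\cL=\omega L\omega^{-1}=D\partial_\zeta^2+K_1(\zeta)\partial_\zeta+K_0(\zeta),
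\]
where the matrices $K_0$ and $K_1$ are bounded together with all their derivatives. We consider $\cL$ in $X=L^2$ with domain $H^2$, and in $X=C^1_b$ with domain $C^3_b$.

In both spaces $\cL$ is sectorial: for large $|\lambda|$ with $|\arg\lambda|\le3\pi/4$, the resolvent exists and has norm $O(|\lambda|^{-1})$. Indeed, $(\lambda-D\partial_\zeta^2)^{-1}$ is the convolution with an exponential kernel of $L^1$ norm $O(|\lambda|^{-1})$, whose derivative has $L^1$ norm $O(|\lambda|^{-1/2})$, and a Neumann series takes care of the lower order terms. We will use the standard fact \cite[Chapter 2]{Lunardi} that a sectorial operator, densely defined or not, whose spectrum lies in $\{\Re\lambda\le-\nu\}$ generates an analytic semigroup with
\begin{equation}\label{semigroup}
\|e^{t\cL}\|\le M_\mu e^{-\mu t}\qquad\text{for all } t\ge0 \text{ and } \mu<\nu.
\end{equation}

\begin{Proposition}\label{P:spectrum}
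In both $L^2$ and $C^1_b$, the spectrum of $\cL$ is contained in $\{\Re\lambda\le-\nu\}$.
\end{Proposition}

\begin{proof}
It suffices to show, for each $\lambda$ with $\Re\lambda>-\nu$, that
\begin{equation}\label{below}
\|V\|_X\le M_\lambda\|(\lambda-\cL)V\|_X
\end{equation}
on the domain of $\cL$. Indeed, the norm of the resolvent blows up at the boundary of the spectrum, so \eqref{below} shows that the half-plane $\Re\lambda>-\nu$ contains no point of this boundary. The half-plane is connected and meets the resolvent set, so it lies in the resolvent set.

Let $X=L^2$. We apply \eqref{diss} to the real and imaginary parts of $v=V/\omega$ and use the density of test functions in $H^2$. This gives
\[
(\Re\lambda+\nu)\langle v,Qv\rangle\le\Re\langle(\lambda-L)v,Qv\rangle,
\]
and \eqref{below} follows from the Cauchy-Schwarz inequality and the equivalence of the norms. The proposition is thus proved for $L^2$. In particular, $(\lambda-\cL)^{-1}$ is bounded from $L^2$ to $H^2$.

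Now let $X=C^1_b$, $V\in C^3_b$ and $F=(\lambda-\cL)V$. We localize with a slowly varying weight, in the manner of \cite{CT}. For $\zeta_0\in\R$ and $0<\beta\le1$, put $\chi(\zeta)=\sech(\beta(\zeta-\zeta_0))$, so that $|\chi'|\le\beta\chi$ and $|\chi''|\le\beta\chi$. Then $\chi V\in H^2$ and
\[
(\lambda-\cL)(\chi V)=\chi F-2\chi'DV'-(\chi''D+\chi'K_1)V.
\]
Since $\chi|V'|\le|(\chi V)'|+|\chi V|$, the case $X=L^2$ yields
\[
\|\chi V\|_{H^2}\le M\big(\|\chi F\|_{L^2}+\beta\|\chi V\|_{H^2}\big),
\]
where $M$ depends on $\lambda$ but not on $\beta$ or $\zeta_0$. Fix $\beta$ with $M\beta\le1/2$. Then $\|\chi V\|_{H^2}\le2M\|\chi\|_{L^2}\|F\|_\infty$, and $\|\chi\|_{L^2}$ does not depend on $\zeta_0$. By the Sobolev embedding, $\|\chi V\|_{H^2}$ controls $|V(\zeta_0)|+|V'(\zeta_0)|$. Taking the supremum over $\zeta_0$ gives \eqref{below}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{T:main}]
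Assertion (i) is the case $X=L^2$ of Proposition~\ref{P:spectrum}. The case $X=C^1_b$ gives \eqref{semigroup} in $C^1_b$, and (ii) follows by the usual contraction argument, which we include.

Let $\cF=(f/\delta,g)$. By Taylor's formula, $\phi+V/\omega$ solves \eqref{pde} in the moving frame exactly when
\[
V_t=\cL V+N(V),\qquad N(V)=\frac1\omega\int_0^1(1-s)\,\nabla^2\cF\Big(\phi+\frac{sV}{\omega}\Big)[V,V]\,ds.
\]
The functions $1/\omega$ and $\phi$ belong to $C^1_b$, and $\cF$ is smooth near the closure of the range of $\phi$. Hence, in the norm of $C^1_b$ and for small real $V_1,V_2$,
\[
\|N(V_1)-N(V_2)\|\le M\big(\|V_1\|+\|V_2\|\big)\|V_1-V_2\|.
\]
Put $V_0=\omega v_0$. Consider the continuous functions $V:(0,\infty)\to C^1_b$ with the norm $\sup_{t>0}e^{\mu t}\|V(t)\|$, and the closed ball of radius $2M_\mu\|V_0\|$ in this norm. By \eqref{semigroup} and the inequality $\int_0^te^{-\mu(t-s)}e^{-2\mu s}\,ds\le e^{-\mu t}/\mu$, the map
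\[
V\longmapsto e^{t\cL}V_0+\int_0^te^{(t-s)\cL}N(V(s))\,ds
\]
has Lipschitz constant at most $4MM_\mu^2\|V_0\|/\mu$ on this ball, and it sends $0$ to a point of norm at most $M_\mu\|V_0\|$. For small $\|V_0\|$ it is therefore a contraction of the ball into itself. Its fixed point is the solution with initial value $V_0$. This solution is global and satisfies $\|V(t)\|\le2M_\mu e^{-\mu t}\|V_0\|$, which is (ii).
\end{proof}

\end{document}
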